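\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{example}{\bf Example}

\begin{document}

\title[Imaginary Projections and the Hypersurface at Infinity]{On the complement of Imaginary Projections \\ Zero-free tubes and the Hypersurface at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a question of J\"orgens and Theobald: how many components can
the complement of the imaginary projection of a polynomial of degree
$d$ have? For homogeneous polynomials there are at most $2^d$. We prove
that for non-homogeneous polynomials there is no bound depending only
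on $d$. In two variables we determine the maximal numbers of
components, of bounded components and of unbounded components. In any
fixed number of variables we obtain an asymptotically sharp bound for
polynomials with normal crossings at infinity. The upper bounds come
from the asymptotic tangent hyperplanes of the zero set.
\end{abstract}

\maketitle

\section{Introduction}

The {\bf imaginary projection} of a non-constant polynomial $f \in
\C[z_1,\ldots,z_n]$ is the set
\[
 \mathcal I(f) = \{ \im z \, \vert \, z \in \C^n, \ f(z)=0 \} \subset \R^n .
\]
It was introduced by J\"orgens, Theobald and de Wolff in \cite{JTW}.
They proved that the open set
\[
 W(f) = \R^n \setminus \overline{\mathcal I(f)}
\]
has finitely many connected components and that these are convex. We
call them the {\bf components of $f$} and denote their number by
$N(f)$. They are the bases $\Omega$ of the maximal tube domains $\R^n +
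i\Omega$ on which $f$ does not vanish. For instance, $f$ is stable
exactly when one of them contains the open positive orthant.

The case of a homogeneous $f$ is well understood. By \cite{JT} the
components of $f$ are then its hyperbolicity cones, and a form of degree
$d$ has at most as many of them as a generic product of $d$ real linear
forms. In particular $N(f) \le 2^d$, whatever the number of variables.
Kummer \cite{Kummer} showed moreover that an irreducible form has at
most one pair of hyperbolicity cones.

For non-homogeneous polynomials, Question 1.4 of \cite{JT} asks how many
bounded or unbounded components there can be when the degree, or the
Newton polytope, is given. Products of affine linear polynomials realize
the number
\begin{equation}\label{E:arr}
 \sum_{k=0}^n \binom{d}{k}
\end{equation}
of regions of a generic arrangement of $d$ hyperplanes \cite{JTW}.
Polynomials with many strictly convex bounded components, of
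correspondingly large degree, are constructed in \cite{JT}, and the
imaginary projections of conics are classified in \cite{JTW,GST}. In
view of the homogeneous case it is natural to expect that (\ref{E:arr}),
which never exceeds $2^d$, is the answer.

Our main result, Theorem \ref{T:main}, shows that it is not, and that
$N(f)$ admits no bound at all in terms of the degree. There is a
constant $d_0$ such that, for every $n\ge 2$, some real polynomial of
degree at most $d_0$ in $n$ variables has at least $n$ bounded
components.

We also prove upper bounds, which show where the expectation is correct.
For $n=2$ the maximum of $N(f)$ is exactly (\ref{E:arr}), the maximal
number of unbounded components is $2d$, and that of bounded components
is $1+\binom{d-1}{2}$. For $n \ge 3$ the maximum is $\lceil d/2 \rceil
+1$ among polynomials whose real hypersurface at infinity is smooth. It
is $d^n/n! + O_n(d^{n-1})$ among those for which this hypersurface has
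normal crossings. We do not determine the maximum for fixed $n\ge 3$ and
arbitrary singularities at infinity, and we do not treat the version of
the question with a prescribed Newton polytope.

In \S \ref{S:walls} we count roots along real lines and show that the
components are separated by hyperplanes coming from infinity. In \S
\ref{S:plane} we use the same idea to prove Theorem \ref{T:plane}, on
two variables. In \S \ref{S:nc} we study how these hyperplanes vary and
prove Theorems \ref{T:smooth} and \ref{T:nc}, on higher dimensions. The
last section, \S \ref{S:main}, can be read on its own. It contains the
proof of Theorem \ref{T:main} and some remarks on what is left open.

\section{Imaginary Projections and Their Walls}\label{S:walls}

Throughout the paper $n \ge 2$, and $f = f_d + f_{d-1} + \cdots + f_0$
is the decomposition into homogeneous parts of a polynomial of degree
$d\ge 1$. We use freely the convexity and finiteness of the components
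\cite[\S 4]{JTW}. We also need the Poincar\'e--Miranda Theorem
\cite{Miranda}: a continuous map from a $k$-dimensional box to $\R^k$
has a zero if, for every $j$, its $j$-th coordinate is positive on one
face of the $j$-th pair of opposite faces and negative on the other.

\subsection{Counting Roots}

Let $x,y,\xi \in \R^n$. A root $t$ of the polynomial $t \mapsto
f(x+iy+t\xi)$ gives a zero of $f$ with imaginary part $y + (\im t)\xi$.
If $f_d(\xi) \neq 0$ then this polynomial has degree $d$, and its
leading coefficient does not depend on $x$ or $y$. Counting its roots in
a strip plays the role that the order of a component plays for amoebas
\cite{FPT}.

\begin{lemma}\label{L:root}
Let $y$ and $y'$ belong to distinct components of $f$, and assume that
$\xi = y'-y$ satisfies $f_d(\xi) \neq 0$. Then for every $x \in \R^n$
the polynomial $t \mapsto f(x+iy+t\xi)$ has a root with $0 < \im t <1$.
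\end{lemma}
\begin{proof}
Let $U$ be an open ball around the origin such that $y+U$ and $y'+U$ are
contained in $W(f)$. For $(x,v) \in \R^n \times U$ the polynomial $t
\mapsto f(x+i(y+v)+t\xi)$ has no root on the lines $\im t=0$ and $\im
t=1$. Hence the number of its roots between these lines does not depend
on $(x,v)$. If this number were zero then $[y,y']+U$ would be disjoint
from $\mathcal I(f)$, and the segment $[y,y']$ would lie in $W(f)$.
\end{proof}

Since components are open, the condition $f_d(y'-y) \neq 0$ can always
be achieved by moving $y$ and $y'$ inside their components.

\subsection{The Walls}

Set $V = \{ u \in \R^n \setminus \{0\} \, \vert \, f_d(u)=0\}$.

\begin{definition}
The polynomial $f$ has {\bf normal crossings at infinity} if near every
$u \in V$ one can write $f_d = g\, h_1 \cdots h_k$ on $\R^n$, where $g$
is a complex valued analytic function with $g(u) \neq 0$, and $h_1,
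\ldots, h_k$ are real valued analytic functions vanishing at $u$ with
linearly independent differentials. If $k=1$ then $u$ is a {\bf smooth
point}. If all points of $V$ are smooth then $f$ is {\bf smooth at
infinity}.
\end{definition}

Only real points matter in this definition. In the rest of this section
$f$ has normal crossings at infinity. The hypersurfaces $h_j=0$ are the
{\bf branches} of $V$ at $u$. Since $V$ is a cone, they are tangent to
the radial direction. In particular $k \le n-1$.

The {\bf wall} $H_u$ at a smooth point $u$ is the imaginary projection
of the complex hyperplane $df_d(u)\cdot z + f_{d-1}(u)=0$. If $f_d = gh$
near $u$ then it is the real hyperplane
\begin{equation}\label{E:wall}
 H_u = \left\{ y \in \R^n \ \Big\vert \ dh(u)\cdot y + \im \frac{f_{d-1}(u)}{g(u)} = 0 \right\} .
\end{equation}
By homogeneity $H_u$ depends only on the line $\R u$.

\begin{lemma}\label{L:walls}
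Every wall is disjoint from $W(f)$. Any two components of $f$ lie on
opposite sides of some wall.
\end{lemma}
\begin{proof}
Let $u$ be a smooth point and let $y, \xi \in \R^n$ with $df_d(u)\cdot
\xi \neq 0$. When $R \to +\infty$ we have, locally uniformly in $t$,
\[
 R^{1-d} f(Ru + iy + t\xi) \longrightarrow df_d(u)\cdot (iy+t\xi) + f_{d-1}(u) .
\]
The right hand side has a unique root $t_\infty$, and $y + (\im
t_\infty)\xi \in H_u$. By Hurwitz's Theorem the left hand side has a
root $t'_R$ converging to $t_\infty$. If $y \in H_u$ then $\im
t_\infty=0$, so $y$ is the limit of the points $y + (\im t'_R) \xi$ of
$\mathcal I(f)$. This proves the first assertion.

Now let $y,y',\xi$ be as in Lemma \ref{L:root}. By Sard's Theorem there
is $x \in \R^n$ such that the line $x + \R \xi$ avoids the origin and
meets $V$ only at smooth points, transversally. Let $t_R$ be a root of
$f(Rx+iy+t\xi)$ with $0<\im t_R<1$. The polynomials $s \mapsto
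R^{-d}f(Rx+iy+Rs\xi)$ converge to $s \mapsto f_d(x+s\xi)$, which has
degree $d$. Hence, along a subsequence, $t_R/R$ converges to a real root
$s_0$ of the latter.

This root is simple, so for large $R$ only one root of the approximating
polynomial is close to $s_0$. Applying the previous paragraph to $u =
x+s_0\xi$ we get $t_R = Rs_0 + t'_R$. Thus $0 \le \im t_\infty \le 1$
and $H_u$ meets the segment $[y,y']$. As $H_u$ is disjoint from the
components of $y$ and $y'$, it separates them.
\end{proof}

\section{Components in the Plane}\label{S:plane}

For $n=2$ the zero set has only finitely many branches at infinity, and
no hypothesis on them is needed.

\begin{theorem}\label{T:plane}
A polynomial $f \in \C[z_1,z_2]$ of degree $d \ge 2$ has at most
$1+d+\binom d2$ components. At most $2d$ of them are unbounded and at
most $1+\binom{d-1}{2}$ of them are bounded. Each of the three bounds is
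attained for every $d\ge 2$.
\end{theorem}

\subsection{Branches at Infinity}

The three bounds increase with $d$, so we may assume that $f$ is
square-free of degree $d \ge 1$. Outside a large ball the zero set of
$f$ is then a finite union of punctured discs, its {\bf branches at
infinity}. Each branch $\Gamma$ has a direction in $\mathbb P^1(\C)$ and
an intersection number $m \ge 1$ with the line at infinity. These
numbers add up to $d$.

If the direction of $\Gamma$ is real, choose real linear coordinates
$(p,q)$ such that $q$ vanishes on it. Then $\Gamma$ has a Puiseux
parametrization
\begin{equation}\label{E:puiseux}
 p = \tau^m, \qquad q = \sum_{j<m} c_j \tau^j \qquad (|\tau| \gg 0).
\end{equation}
We call such a branch {\bf straight} if $c_j=0$ for every $j>0$. For any
branch, let $L(\Gamma)\subset \R^2$ be the set of limit points of $\im
z$ when $z$ goes to infinity along $\Gamma$.

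\begin{lemma}\label{L:branch}
If the direction of $\Gamma$ is not real then $L(\Gamma)$ is empty. If
it is real then $L(\Gamma)$ is empty or equal to the line $\{q = \im
c_0\}$. The latter happens if, and only if, there is $\omega$ with
$\omega^{2m}=1$ such that $c_j\omega^j \in \R$ for every $j>0$.
\end{lemma}
\begin{proof}
If the direction is not real then $|\im z| \ge c|z|$ far out on
$\Gamma$, for some $c>0$. Suppose it is real, and let $p \to \infty$
with $\im p$ bounded. Then $\tau = s\omega + O(s^{1-m})$, where $s =
|\re p|^{1/m}$ and $\omega^{2m}=1$. Since $dq/d\tau = O(|\tau|^{m-2})$
we obtain
\[
 \im q = \sum_{0<j<m} \im(c_j\omega^j)\, s^j + \im c_0 + o(1).
\]
For a given $\omega$ this either goes to infinity or converges to $\im
c_0$, and it converges exactly when the sum vanishes identically. The
value of $\im p$ can be prescribed arbitrarily.
\end{proof}

We call $\Gamma$ {\bf real} if $L(\Gamma)$ is a line. Straight branches
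are real, and a branch with real direction and $m=1$ is straight.

\subsection{Proof of Theorem \ref{T:plane}}

Let $r \le d$ be the number of real branches, and let $\mathcal A$ be
the arrangement formed by their lines $L(\Gamma)$. These lines are
contained in $\overline{\mathcal I(f)}$, so each component of $f$ lies
in a region of $\mathcal A$.

Take $y,y',\xi$ as in Lemma \ref{L:root}, and let $x$ go to infinity in
a direction independent of $\xi$. The Lemma gives zeros of $f$ going to
infinity, with imaginary parts on $[y,y']$. Infinitely many of them lie
on one branch $\Gamma$, so $L(\Gamma)$ meets $[y,y']$. Therefore
distinct components lie in distinct regions of $\mathcal A$. An
arrangement of at most $d$ lines has at most $1+d+\binom d2$ regions, at
most $2d$ of them unbounded. This gives the first two bounds.

If $r \le d-2$ then $N(f) \le 1+\binom{d-1}{2}$, and the third bound
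follows as well. If $r \ge d-1$ then, as the numbers $m$ add up to $d$,
one of the following holds.
\begin{enumerate}
\item All branches are straight.
\item All branches but one are straight. The remaining one either has
non-real direction and $m=1$, or is real with $m=2$ and $c_1 \neq 0$.
\end{enumerate}

In case (1), if $z$ is a zero of $f$ and $|z|$ is large then $\im z$ is
close to a line of $\mathcal A$. Each unbounded region contains a ray
which stays at positive distance from all the lines. The far part of
this ray lies in $W(f)$. So the unique component in such a region is
unbounded. Hence the number of bounded components is at most the number
of bounded regions, which is at most $\binom{d-1}{2}$.

In case (2) we claim that $W(f)$ is empty. Suppose that $y \in W(f)$.
Choose a basis $x,\xi$ of $\R^2$ with $f_d(\xi) \neq 0$, and let $p$ be
the real linear form with $p(x)=1$ and $p(\xi)=0$. For $R \in \R$ the
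polynomial $t \mapsto f(Rx+iy+t\xi)$ has no real root. Hence the number
$\kappa$ of its roots in the upper half-plane does not depend on $R$.
For large $|R|$ each branch carries $m$ of the roots, namely its points
with $p = R+ip(y)$. On a branch with real direction we use this $p$ in
(\ref{E:puiseux}), and we have
\[
 \im q = q(y) + q(\xi) \im t, \qquad q(\xi)\neq 0 .
\]
We compare the contributions to $\kappa$ for $R \to +\infty$ and $R \to
-\infty$.
\begin{itemize}
\item On a straight branch $\im q \to \im c_0 \neq q(y)$. The two
contributions are equal.
\item On a branch with non-real direction and $m=1$ we have $t = \lambda
R + O(1)$ with $\lambda \notin \R$. The contributions are $0$ and $1$,
in some order.
\item On a real branch with $m=2$ and $c_1 \neq 0$ we have $q = c_0 \pm
c_1\sqrt p + o(1)$ with $c_1^2 \in \R$. When $c_1^2R>0$ both values of
$\im q$ converge to $\im c_0$, and the contribution is even. When
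$c_1^2R<0$ they go to $+\infty$ and $-\infty$, and the contribution is
$1$.
\end{itemize}
Thus $\kappa$ has different parities at the two ends, a contradiction.
This proves the third bound.

For sharpness, let $\ell_1,\ldots,\ell_d$ be generic real linear forms
and let $b_1,\ldots,b_d$ be generic real numbers. The imaginary
projection of $\prod_j (\ell_j - ib_j)$ is the union of the lines
$\ell_j=b_j$, so the first two bounds are attained. The imaginary
projection of $z_1^2+z_2^2+R^2$ is $\{|y| \ge R\}$. For large $R$ the
polynomial
\[
 (z_1^2+z_2^2+R^2) \prod_{j=1}^{d-2} (\ell_j - ib_j)
\]
therefore has $1+\binom{d-1}{2}$ components, all bounded. \qed

\section{Polynomials with Normal Crossings at Infinity}\label{S:nc}

In this section $n \ge 3$ and $f$ has normal crossings at infinity. We
fix a base point $y_a$ in each component $a$ of $f$.

\subsection{Active Sheets}

Consider the pairs formed by a point $u$ of $V \cap S^{n-1}$ and a
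branch of $V$ at $u$. They form a compact manifold of dimension $n-2$,
immersed in $S^{n-1}$. Its connected components are the {\bf sheets} of
$f$. For a sheet $C$, let $C^\circ \subset C$ be the dense open subset
lying over smooth points, and let $\widehat C \subset V$ be the cone
over the image of $C$. The sheet is {\bf active} if the wall at some
point of $C^\circ$ separates two components of $f$.

\begin{lemma}\label{L:active}
Let $C$ be an active sheet. The set of components of $f$ splits into two
non-empty classes $A_+$ and $A_-$ which lie on opposite sides of the
wall at every point of $C^\circ$. Moreover there are a compact convex
set $\Lambda_C$ of real linear forms and a continuous function $g_C:\R^n
\to \R$, with $g_C(0)=0$, such that
\begin{enumerate}
\item[(i)] $\nu(y_a-y_b)>0$ for all $\nu \in \Lambda_C$, $a \in A_+$ and
$b \in A_-$;
\item[(ii)] at every point of $C$ the tangent hyperplane to the
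corresponding branch of $V$ is the kernel of a form in $\Lambda_C$;
\item[(iii)] for all $x,x' \in \R^n$ there is $\nu \in \Lambda_C$ with
$g_C(x)-g_C(x') = \nu(x-x')$;
\item[(iv)] the zeros of $g_C$ lie in $\widehat C \cup \{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The walls vary continuously on $C^\circ$ and avoid $W(f)$. Hence the
partition of the components which they define is locally constant on
$C^\circ$. Any two points of $C^\circ$ can be joined by a path in $C$
which leaves $C^\circ$ only at finitely many points, each with exactly
two branches.

Near such a point write $f_d = gh_1h_2$, with $C$ given by $h_1=0$. By
(\ref{E:wall}) the nearby walls are
\[
 dh_1(u)\cdot y + \frac{B(u)}{h_2(u)} = 0, \qquad B = \im \frac{f_{d-1}}{g}.
\]
Suppose that on one side of $\{h_2=0\}$ these walls separate two base
points. Then $B/h_2$ is bounded on that side, so $B$ vanishes on
$\{h_1=h_2=0\}$ and $B/h_2$ is analytic on $C$ near the point. The walls
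thus extend continuously across $\{h_2=0\}$, and the limit walls still
avoid the open set $W(f)$. So the partition is the same on both sides.
This proves the first assertion.

Choose $\delta>0$ such that the balls of radius $\delta$ around the base
points lie in $W(f)$. Fix $a_0 \in A_+$ and $b_0 \in A_-$, and set $\xi
= y_{a_0}-y_{b_0}$. For $c \in C^\circ$ the tangent hyperplane at $c$ is
parallel to the wall at $c$. It is therefore the kernel of a form
$\nu_c$ with $\nu_c(\xi)=1$ and
\[
 \nu_c(y_a-y_b) \ge 2\delta |\nu_c| \qquad \text{for all } a \in A_+, \ b \in A_- .
\]
In particular $1/|\xi| \le |\nu_c| \le 1/(2\delta)$. Since the tangent
hyperplane varies continuously on $C$, the forms $\nu_c$ extend
continuously to $C$, with the same properties. Their convex hull
$\Lambda_C$ satisfies (i) and (ii).

The form $\nu_c$ vanishes on the radial direction at $c$, while
$\nu_c(\xi)=1$. Hence $\widehat C$ is disjoint from $\R\xi$, and the
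natural map
\begin{equation}\label{E:cover}
 \R_{>0} \times C \longrightarrow (\R^n/\R\xi) \setminus \{0\}
\end{equation}
is a local diffeomorphism. By homogeneity and compactness of $C$ it is a
finite covering of the target, which is connected because $n \ge 3$. We
can therefore define
\[
 g_C(x) = - \max \{ t \in \R \, \vert \, x+t\xi \in \widehat C \cup \{0\} \} .
\]
This function satisfies (iv). It is positively homogeneous and satisfies
$g_C(x+t\xi)=g_C(x)+t$. Outside $\R\xi$ it is locally the minimum of
finitely many analytic functions, whose differentials are among the
forms $\nu_c$. It follows that $g_C$ is continuous on $\R^n$.
Integrating its derivative along $[x',x]$ gives (iii) when this segment
avoids $\R\xi$. Such pairs $(x,x')$ are dense and $\Lambda_C$ is
compact, so (iii) holds in general.
\end{proof}

By Lemma \ref{L:walls}, any two components of $f$ are separated by the
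partition of some active sheet.

\subsection{The Smooth Case}

The next proof rests on the fact that the active sheets are nested. This
is modeled on the nested ovals of a smooth hyperbolic hypersurface, cf.
\cite{HV}.

\begin{theorem}\label{T:smooth}
If $n \ge 3$ and $f$ is smooth at infinity then $N(f) \le \lceil d/2
\rceil +1$. The bound is attained for all $n\ge 3$ and $d \ge 1$.
\end{theorem}
\begin{proof}
The sheets are now disjoint submanifolds of $S^{n-1}$. Let $C$ be an
active sheet and let $\xi = y_a-y_b$ for any two components $a,b$ that
it separates. The topmost point of $\widehat C$ on each line parallel to
$\xi$ gives a continuous section of the covering (\ref{E:cover}). Since
$C$ is connected, the covering has degree one. Thus $\widehat C$ is a
graph in the direction $\xi$, and $S^{n-1} \setminus C$ has two
connected components, the {\bf sides} of $C$. One lies above the graph
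and contains $\xi/|\xi|$. The other lies below it and contains
$-\xi/|\xi|$. The antipodal sheet $-C$ has the same walls as $C$.

Given two active sheets, some pair of components is separated by both.
Indeed, take a pair $a,b$ separated by the first sheet. If the second
does not separate them, take $c$ in the other class of the second sheet.
Then one of the pairs $a,c$ and $b,c$ is separated by both. Consequently
any two distinct active sheets are graphs in a common direction. Being
disjoint, one lies entirely above the other.

If there is no active sheet then $N(f)\le 1$. Otherwise, among all sides
of all active sheets choose one, $D$, which is minimal for inclusion.
Choose $p \in D$ with $f_d(p) \neq 0$. We claim that every active sheet
$C$ separates $p$ from $-p$. Take a common direction $\xi$ for $\partial
D$ and $C$, with the sign chosen so that $D$ is the upper side of
$\partial D$. By minimality $D$ is contained in the upper sides of both
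$C$ and $-C$. Hence $p$ is above $C$ and $-p$ is below $C$.

A great half-circle from $p$ to $-p$ therefore meets every active sheet.
It contains at most $d$ zeros of $f_d$, so there are at most $d$ active
sheets. At most one of them satisfies $C=-C$, because the antipodal map
reverses the order of two graphs. Hence the active sheets define at most
$\lceil d/2 \rceil$ partitions.

For an active sheet $C$, let $A_C$ be the class such that $y_a-y_b$
points to the side of $p$ whenever $a \in A_C$ and $b \notin A_C$. It
exists by (i), (iii) and (iv) of Lemma \ref{L:active}. The sets $A_C$
are totally ordered by inclusion. Indeed, suppose that $a \in A_C
\setminus A_{C'}$ and $b \in A_{C'} \setminus A_C$. With respect to the
direction $y_a-y_b$, the point $p$ is above $C$ and below $C'$, while
$-p$ is below $C$ and above $C'$. This is impossible, since one graph
lies entirely above the other.

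So the sets $A_C$ form a chain with at most $\lceil d/2 \rceil$
elements, and they separate the components. The bound follows.

For $d=2m$ consider
\[
 \prod_{j=1}^m \left( (z_1 - ij)^2 - j(z_2^2+\cdots+z_n^2) \right),
\]
and for $d=2m+1$ multiply it by $z_1 - i(m+1)$. These polynomials are
smooth at infinity. The $j$-th quadratic factor is a translate of a
Lorentz form, and it has no zero with $(y_1-j)^2 > j(y_2^2 + \cdots +
y_n^2)$, where $y=\im z$. Hence $W(f)$ meets the $y_1$-axis in the
complement of the points $1, \ldots, \lceil d/2 \rceil$. By convexity
the $\lceil d/2 \rceil+1$ intervals belong to distinct components.
\end{proof}

\subsection{The General Case}

We need two known results. A family of vectors in $\{+,-\}^{\mathcal S}$
{\bf shatters} a subset of $\mathcal S$ if all sign patterns occur on
that subset. Pajor's form of the Sauer--Shelah Lemma \cite{Pajor} says
that a family of $N$ distinct vectors shatters at least $N$ subsets, the
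empty set included. Secondly, for fixed $k$ and $s$, the sets defined by
sign conditions on $s$ real polynomials of degree at most $d$ in $\R^k$
have altogether $O(d^k)$ connected components \cite{PR}.

\begin{theorem}\label{T:nc}
If $n \ge 3$ and $f$ has normal crossings at infinity then
\[
 N(f) \le \frac{d^n}{n!} + O_n(d^{n-1}) .
\]
The constant $1/n!$ cannot be improved.
\end{theorem}
\begin{proof}
The last assertion holds because a generic product $\prod
(\ell_j-ib_j)$, with real $\ell_j$ and $b_j$, has normal crossings at
infinity and attains (\ref{E:arr}).

Choose one active sheet for each partition that occurs, and let
$\mathcal S$ be the set of chosen sheets. Each component of $f$ has a
sign vector in $\{+,-\}^{\mathcal S}$, recording its classes, and these
vectors are distinct. It suffices to bound the number of shattered
subsets of $\mathcal S$.

Let $\{C_1,\ldots,C_k\}$ be shattered, with $k\ge1$, and write
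$\Lambda_j$ and $g_j$ for the objects given by Lemma \ref{L:active}. For
each $s \in \{\pm 1\}^k$ choose a component $a_s$ with sign pattern $s$,
and set $\xi_s = y_{a_s}-y_{a_{-s}}$. By (i) and compactness there is
$\delta>0$ such that
\begin{equation}\label{E:signs}
 s_j\, \nu(\xi_s) \ge \delta \qquad \text{for all } s, \text{ all } j \text{ and all } \nu \in \Lambda_j .
\end{equation}
It follows that any forms $\nu_1 \in \Lambda_1, \ldots, \nu_k \in
\Lambda_k$ are linearly independent. To see it, evaluate a relation
$\sum c_j\nu_j=0$ at $\xi_s$, where $s_jc_j=|c_j|$. In particular $k \le
n$.

Let $h:[-1,1]^k \to \R^n$ be the multi-affine map with $h(s)=\xi_s$ at
the vertices. By (\ref{E:signs}), on the face $\sigma_j=\pm 1$ we have
$\pm\nu(h(\sigma)) \ge \delta$ for all $\nu \in \Lambda_j$. Let
$x_1,\ldots,x_k \in \R^n$, and let $R$ satisfy $R\delta > |g_j(x_j)|$
for all $j$. By (iii) and the Poincar\'e--Miranda Theorem there is
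$\sigma$ such that
\begin{equation}\label{E:zero}
 g_j(x_j + Rh(\sigma)) = 0 \qquad \text{for } j=1,\ldots,k .
\end{equation}

Suppose first that $k \le n-1$. The image of $h$ has measure zero. So we
can take $R=1$ and $x_1=\cdots=x_k=x$, with $x$ small and $-x$ outside
the image of $h$. By (\ref{E:zero}) and (iv), the sheets
$C_1,\ldots,C_k$ pass through a common point of $S^{n-1}$.

Stratify $V\cap S^{n-1}$ by the number of branches, which is the order
of vanishing of $f_d$. Along a connected component of a stratum, the set
of sheets through a point is constant and has at most $n-1$ elements. In
each of the $2n$ charts $u_j=\pm1$, the strata are unions of sets
defined by sign conditions on the real and imaginary parts of the
derivatives of $f_d$ of order at most $n-1$. So the strata have
$O_n(d^{n-1})$ connected components. Hence there are $O_n(d^{n-1})$
shattered sets with at most $n-1$ elements.

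To count those with $n$ elements, fix $x_1,\ldots,x_n \in \R^n$ and
consider the system
\begin{equation}\label{E:shift}
 f_d(x_1+x) = \cdots = f_d(x_n+x)=0
\end{equation}
in the unknown $x$. We choose the $x_j$ so that, at every real solution,
all the points $x_j+x$ are smooth points of $V$. This is possible
because the non-smooth points of $V$, together with the origin, form a
set of dimension at most $n-2$. The tuples $(x_1,\ldots,x_n)$ to be
avoided thus form a semialgebraic set of dimension at most
$n+(n-1)^2+(n-2) = n^2-1$.

By (\ref{E:zero}) and (iv), every ordering $(C_1,\ldots,C_n)$ of every
shattered set with $n$ elements gives a real solution $x$ of
(\ref{E:shift}) with $x_j+x \in \widehat C_j$. By (ii) the differentials
of the equations at $x$ are non-zero multiples of forms $\nu_j \in
\Lambda_j$. They are therefore independent, and $x$ is an isolated
complex solution. A smooth point lies on only one sheet, so $x$
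determines the ordered set $(C_1,\ldots,C_n)$. By B\'ezout's Theorem
there are at most $d^n/n!$ shattered sets with $n$ elements.
\end{proof}

\section{The Main Result: No Bound in Terms of the Degree}\label{S:main}

\begin{theorem}\label{T:main}
There is an integer $d_0$ with the following property. For every $n \ge
2$ there is a polynomial $F \in \R[z_1,\ldots,z_n]$ of degree at most
$d_0$ which has at least $n$ components, all of them bounded.
\end{theorem}

The idea is to imitate a product $\prod_{j=1}^n (1-\zeta_j)$ in which at
most two of the $\zeta_j$ are far from zero at any real point. Such a
product is close to $1 - \sum \zeta_j + \sum_{j<k} \zeta_j\zeta_k$,
whose degree does not depend on $n$. But this truncation does not
preserve the crossings of the hypersurfaces $\zeta_j=1$, and Theorem
\ref{T:smooth} shows that singularities at infinity are indispensable.
We therefore start with a substitute for the product whose crossings
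survive perturbation.

\subsection{A Surface with a Double Line}

For $X \in \C^3$ and $\zeta \in \C^n$ set
\begin{align*}
 P(X) &= (X_2-1)^2\,(1-X_1+X_2+X_2^2) - X_3^2 , \\
 Q(\zeta) &= \Big( \sum_j \zeta_j , \ \sum_{j<k} \zeta_j\zeta_k , \ \sum_{j<k} \zeta_j\zeta_k(\zeta_j-\zeta_k) \Big) .
\end{align*}
The polynomial $P \circ Q$ has degree at most $8$. If all coordinates of
$\zeta$ vanish except possibly two, equal to $s$ and $t$ in this order,
then $Q(\zeta)$ is equal to
\[
 \mu(s,t) = \big(s+t,\ st,\ st(s-t)\big).
\]
From the identity $(st-1)^2-(s-t)^2 = (s^2-1)(t^2-1)$ we get
\begin{equation}\label{E:factor}
 P(\mu(s,t)) = (1-s)(1-t)\,G(s,t), \qquad G = (st-1)^2 + s^2t^2(1+s)(1+t).
\end{equation}
Notice that $G>0$ for $s,t \ge 0$.

\begin{definition}
A pair $(X,Y) \in \R^3 \times \R^3$ is {\bf admissible} if, near $X$,
the polynomial $P$ is a finite product of real valued analytic functions
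$P_l$, each of which satisfies $P_l(X) \neq 0$ or $dP_l(X)\cdot Y \neq
0$.
\end{definition}

Admissibility is an open condition.

\begin{lemma}\label{L:adm}
Let $K$ be a compact set of admissible pairs and let $c>0$. There is
$\eta_0>0$ such that $P(X+i\eta Y+Z) \neq 0$ whenever $(X,Y) \in K$,
$0<\eta\le\eta_0$ and $Z \in \C^3$ satisfies $|Z| \le c\eta^2$.
\end{lemma}
\begin{proof}
By compactness it suffices to work near one pair of $K$. The factors
$P_l$ extend holomorphically, and locally uniformly
\[
 P_l(X+i\eta Y+Z) = P_l(X) + i\eta\, dP_l(X)\cdot Y + O(\eta^2).
\]
Both $P_l(X)$ and $dP_l(X)\cdot Y$ are real, and one of them is bounded
away from zero. So the real part or the imaginary part is non-zero for
small $\eta>0$.
\end{proof}

Set $M=27000$ and consider the compact sets
\begin{align*}
 T &= \{ (s,\dot s) \in [0,M]\times[-M,M] \ \vert \ \max(|s-1|,|\dot s|) \ge 1/3 \}, \\
 K_0 &= \{ (\mu(s,t),\, d\mu(s,t)\cdot(\dot s,\dot t)) \ \vert \ (s,\dot s), (t,\dot t) \in T \}.
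\end{align*}

\begin{lemma}\label{L:K0}
Every pair $(X,Y) \in K_0$ is admissible.
\end{lemma}
\begin{proof}
If $s \neq 1$ and $t \neq 1$ then $P(X) \neq 0$ by (\ref{E:factor}). If
$s=1$ and $t\neq 1$ then $\dot s \neq 0$, and (\ref{E:factor}) gives
\[
 dP(X)\cdot Y = -\dot s\,(1-t)\,G(1,t) \neq 0 .
\]
The case $t=1$, $s \neq 1$ is analogous. If $s=t=1$ then $\dot s \dot t
\neq 0$ and $X=(2,1,0)$. Near this point $P=P_+P_-$, where
\[
 P_\pm = (X_2-1)\sqrt{1-X_1+X_2+X_2^2} \pm X_3 .
\]
The square root equals $1$ at $X$. Hence $dP_\pm(X)\cdot Y = (\dot
s+\dot t) \pm (\dot s - \dot t)$, which is $2\dot s$ or $2\dot t$.
\end{proof}

\subsection{An Approximation Uniform in the Dimension}

Let
\[
 \varphi_0(t) = \max(15t-5,0)^3, \qquad J = [0.39,\,0.41], \qquad \beta = 0.55 .
\]
The function $\varphi_0$ is of class $C^2$, and $\varphi_0=\varphi_0'=0$
on $[0,1/3]$. On $[0,1]$ we have $0\le \varphi_0 \le 1000$ and $0 \le
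\varphi_0' \le 4500$. Moreover $\varphi_0' \ge 32$ on $J$, while
$\varphi_0 < 2/3$ on $[0,0.39]$ and $\varphi_0>4/3$ on $[0.41,1]$.

Let $u$ lie in the closed unit ball of $\R^n$ and let $v \in \R^n$. For
a $C^1$ function $\varphi$ on $[0,1]$ we define $\lambda, a, \dot a \in
\R^n$ by
\[
 \lambda_j = v_j - \beta - u_j \langle u,v\rangle, \qquad
 a_j = \varphi(u_j^2), \qquad \dot a_j = 2u_j\lambda_j\, \varphi'(u_j^2) ,
\]
and we set
\[
 X_\varphi(u) = Q(a), \qquad Y_\varphi(u,v) = dQ(a)\cdot \dot a .
\]
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$.

\begin{proposition}\label{P:uniform}
There is a real polynomial $\varphi$, independent of $n$, such that
\begin{enumerate}
\item[(i)] $\varphi(0)=0$, $\varphi'>0$ on $J$, and $\varphi(0.39) < 1 <
\varphi(0.41)$;
\item[(ii)] for all $n \ge 2$, all $u$ in the closed unit ball of $\R^n$
and all $v \in \{\pm e_1,\ldots,\pm e_n\}$, the pair
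$(X_\varphi(u),Y_\varphi(u,v))$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u$ and $v$ be as in (ii), so that $|\lambda_j| \le 3$ for all $j$.
We first check that $|\lambda_j| \ge 0.04$ whenever $u_j^2 \in J$.
\begin{itemize}
\item If $v=e_j$ then $\lambda_j = 0.45-u_j^2 \ge 0.04$.
\item If $v=-e_j$ then $\lambda_j = -1.55+u_j^2 \le -1$.
\item If $v=\pm e_k$ with $k \neq j$ then $\lambda_j = -0.55 \mp u_ju_k
\le -0.05$, because $|u_ju_k| \le 1/2$.
\end{itemize}

Denote by $a^0$ and $\dot a^0$ the vectors obtained for $\varphi_0$. If
$u_j^2 \in J$ then $|\dot a^0_j| \ge 2 \cdot 0.6 \cdot 0.04 \cdot 32 >
1/3$. Otherwise $|a^0_j-1| \ge 1/3$. So $(a_j^0,\dot a_j^0) \in T$ for
every $j$. At most two indices satisfy $u_j^2>1/3$, and $a^0_j=\dot
a^0_j=0$ for all the others. Therefore
\[
 (X_{\varphi_0}(u),Y_{\varphi_0}(u,v)) \in K_0 .
\]

Let $0<\delta \le 1/4$. By Weierstrass' Theorem there is a real
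polynomial $\varphi$ with $\varphi(0)=\varphi'(0)=0$ and
$|\varphi''-\varphi_0''| \le \delta$ on $[0,1]$. Then
$|\varphi-\varphi_0|(t) \le \delta t^2$ and $|\varphi'-\varphi_0'|(t)
\le \delta t$ on $[0,1]$, and (i) follows. In the $\ell^1$-norm we get
\[
 \|a-a^0\|_1 \le \delta \sum_j u_j^4 \le \delta, \qquad
 \|\dot a-\dot a^0\|_1 \le 6\delta \sum_j |u_j|^3 \le 6\delta .
\]
We also have $\|a^0\|_1 \le 2M$ and $\|\dot a^0\|_1 \le 2M$.

Each coordinate of $Q$ is a form of degree at most $3$ whose
coefficients lie in $\{0,\pm1\}$. It is thus the restriction to the
diagonal of a multilinear form of norm at most $1$ for the
$\ell^1$-norm. Hence the first and second derivatives of $Q$ on a fixed
$\ell^1$-ball are bounded independently of $n$. It follows that the
distance from $(X_\varphi(u),Y_\varphi(u,v))$ to $K_0$ is at most
$c\delta$, where $c$ is an absolute constant.

The set $K_0$ is compact and does not depend on $n$. By Lemma \ref{L:K0}
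it is contained in the open set of admissible pairs. So (ii) holds once
$\delta$ is smaller than an absolute constant.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Fix $\varphi$ as in Proposition \ref{P:uniform}. Let $p$ be its degree
and set $d_0=32p+2$. Now fix $n \ge 2$. For $0<\varepsilon<1$ define
\[
 \rho(z) = 1+\sum_{j=1}^n z_j^2, \qquad
 w_j(z) = \frac{(z_j - i\varepsilon\beta)^2}{\rho(z)},
\]
\[
 \Phi(z) = P\big(Q(\varphi(w_1),\ldots,\varphi(w_n))\big), \qquad f = \rho^{8p}\,\Phi .
\]
Then $f$ is a polynomial of degree at most $16p$. The number
$\varepsilon$ will depend on $n$, which has no effect on this bound.

Write $z = x+i\varepsilon v$ with $x,v \in \R^n$, and set
\[
 r = \sqrt{1+|x|^2}, \qquad u = x/r, \qquad \eta = \varepsilon/r .
\]
Then $|u|<1$ and $0<\eta\le\varepsilon$. We have $\rho(z) =
r^2(1+2i\eta\langle u,v\rangle - \eta^2|v|^2)$, which is not zero if
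$\varepsilon|v|<1$. Moreover
\[
 w_j = \frac{(u_j+i\eta(v_j-\beta))^2}{1+2i\eta\langle u,v\rangle - \eta^2|v|^2}
 = u_j^2 + 2i\eta\, u_j\lambda_j + O(\eta^2).
\]
Consequently
\begin{equation}\label{E:expansion}
 \Phi(z) = P\big( X_\varphi(u) + i\eta\, Y_\varphi(u,v) + O(\eta^2) \big).
\end{equation}
For small $\varepsilon$ the error term is uniform in $x \in \R^n$ and in
$v$ in a bounded set, with a constant that may depend on $n$.

We first show that the points $\pm\varepsilon e_k$ lie in $W(f)$. By
Proposition \ref{P:uniform} and the compactness of the closed unit ball,
the set $\{\pm e_1,\ldots,\pm e_n\}$ has a compact neighborhood $U$ such
that $(X_\varphi(u),Y_\varphi(u,v))$ is admissible for all $|u| \le 1$
and $v \in U$. These pairs form a compact set. By (\ref{E:expansion})
and Lemma \ref{L:adm}, for small $\varepsilon$ the polynomial $f$ has no
zero with imaginary part in $\varepsilon U$. Hence $\pm\varepsilon e_k
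\in W(f)$ for every $k$.

Next we show that, for $j \neq k$, the points $\varepsilon e_j$ and
$\varepsilon e_k$ lie in distinct components. Consider the points $z$
with
\[
 u = \sqrt t\, e_j, \qquad v = (1-\tau)e_j+\tau e_k, \qquad (t,\tau) \in J \times [0,1].
\]
For them $a$ and $\dot a$ have only a $j$-th coordinate, and $P(Q(\zeta
e_j)) = 1-\zeta$ for $\zeta \in \C$. So (\ref{E:expansion}) becomes
\[
 \Phi = 1-\varphi(t) - 2i\eta\sqrt t\, \varphi'(t)\, \big( (1-\tau)(1-t)-\beta \big) + O(\eta^2),
\]
where $\eta = \varepsilon\sqrt{1-t}$. For small $\varepsilon$ the real
part of $\Phi$ is positive for $t=0.39$ and negative for $t=0.41$. Its
imaginary part is negative for $\tau=0$, since $1-t-\beta \ge 0.04$, and
it is positive for $\tau=1$. By the Poincar\'e--Miranda Theorem, $f$ has
a zero whose imaginary part lies on the segment $[\varepsilon
e_j,\varepsilon e_k]$. As components are convex, the two points lie in
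distinct components.

Finally let $\bar f$ be obtained from $f$ by conjugating the
coefficients, and set $F = \rho\, f \bar f$. This is a real polynomial
of degree at most $d_0$. We have $\mathcal I(\bar f) = -\mathcal I(f)$
and, since $n \ge 2$, $\mathcal I(\rho) = \{|y| \ge 1\}$. Therefore
\[
 W(F) = \{|y|<1\} \cap W(f) \cap (-W(f)) .
\]
This set is bounded and contains $\varepsilon e_1,\ldots,\varepsilon
e_n$. These points lie in distinct components of $W(f)$, and hence in
distinct components of $W(F)$. \qed

\medskip

Taking products, the number of components can be made to grow like a
power of $n$ whose exponent is proportional to the degree.

\begin{corollary}\label{C:growth}
Let $d \ge d_0$, $k = \lfloor d/d_0 \rfloor$ and $n \ge 2k$. There is a
real polynomial of degree at most $d$ in $n$ variables with at least
$\lfloor n/k \rfloor^k$ bounded components. If $n \ge 4^{d_0}d$ then
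this number is larger than $2^d$, and hence larger than {\rm
(\ref{E:arr})}.
\end{corollary}
\begin{proof}
If $F_1,\ldots,F_k$ are polynomials in disjoint sets of variables then
$W(F_1\cdots F_k) = W(F_1)\times\cdots\times W(F_k)$. Split the
variables into $k$ blocks of size at least $\lfloor n/k\rfloor$, and
apply Theorem \ref{T:main} to each block. For the last assertion, notice
that $\lfloor n/k \rfloor \ge 4^{d_0}$ and $d < 2kd_0$.
\end{proof}

The same holds for unbounded components, with one more variable: it
suffices to regard the polynomial as a function of $n+1$ variables.

We have not computed a value of $d_0$, and it would be interesting to
know the least degree for which the number of components is unbounded.
We also do not know whether Theorem \ref{T:nc} holds without its
hypothesis, as it does in the plane. Our proof needs the partition of
the components to stay constant along each sheet, and we have
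established this only for normal crossings.

\end{document}
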